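# The Cut Equation at Finite α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkani-Hamed, Frost and Salvatori associated a stringy surface function to every marked surface, and showed that its field theory counterpart obeys a recursion called the cut equation. They asked what becomes of this equation at finite α′. We prove that it holds unchanged, at every genus and for arbitrary kinematics, with all the α′ dependence in boundary terms that have no massless poles. It follows that the stringy surface functions are meromorphic and have a convergent α′ expansion. Each order of this expansion is generated, on all surfaces at once, by finitely many vertices, and we find the five vertices at order α′². For additive kinematics, which includes the matrix model point, we also give a closed cut equation with an explicit kernel.

## 1 Introduction

The amplitudes of colored particles can be organized, at every order in the topological expansion, by curves on surfaces [1]. Each curve $C$ carries a kinematic variable $X_C$ and a function $0<u_C<1$ on Teichmüller space, and products of these functions play the role of Koba–Nielsen factors [2]. Arkani-Hamed, Frost and Salvatori [3] took the $X_C$ to be constant on orbits of the mapping class group (MCG), and defined the *stringy surface functions*

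$$
\mathcal G_S(X)=\alpha'^{\,d}\int_{M(S)}\omega\,\prod_C u_C^{\alpha' X_C},\tag{1.1}
$$

where $M(S)$ is the moduli space of the surface $S$ and $d$ is its dimension. Their main result concerns the field theory counterpart $G_S$, a polynomial in $x_C=1/X_C$ that enumerates triangulations. It obeys the *cut equation*

$$
\partial_{x_C}G_S=G_{S\setminus C}.\tag{1.2}
$$

They left finite α′ for future work, and ended by asking for the generalization of (1.2). The limit $\mathcal G_S\to G_S$ was itself stated without a detailed proof.

Here we answer that question. In [3], general Lagrangians are handled by keeping numerator variables $Y_C$ separate from the $x_C$, and supplying the vertices as boundary terms at $x=0$. We show that $\mathcal G_S$ is a surface function in this sense, with one vertex $\mathcal L_S(Y)$ for every surface. The substance of the result is that these vertices are *local*: their only poles are at $\alpha'Y_C=-1,-2,\ldots$. So all the massless singularities of $\mathcal G_S$, including the subleading parts of its multiple poles, are fixed by simpler surfaces. For instance, the $\pi^2$ in the Weil–Petersson volume of the one-holed torus follows from the square and the annulus.

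The closest earlier result is that of Brown and Dupont [4], who removed the massless poles of *disk* integrals by inclusion–exclusion over non-crossing chords. We borrow that idea. Their proof uses the finitely many $u$-variables of a polygon and the compactness of the associahedron. On a general surface there are infinitely many curves, one variable can label several propagators, and closed geodesics can pinch. Our main tool is an estimate that controls all curves at once, uniformly on the cut moduli space.

Several other ingredients have a history. A tree-level recursion for the α′ expansion was given in [5], and Möbius inversion over cuts has been used for field theory integrands in [6]. That integrating out massive string modes should leave local vertices is a familiar expectation [7]. We use Schottky sewing [8], Mirzakhani's unfolding [9], and the short-geodesic decomposition behind hyperbolic string vertices [10]. On the special locus $X_C=\mu_a+\mu_b$, the integral (1.1) reduces to volumes of crowned surfaces studied in [11–15]. We use those volumes as an input and a check.

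We begin with definitions and two examples, and then prove the cut equation in Section 4. Section 5 computes the first α′ correction and the kernel for additive kinematics. Two estimates are proved in the appendices.

## 2 Surfaces and u-Variables

Let $S$ have genus $g$, $h\ge1$ boundary components and $n$ external legs, and picture it as a thickened fatgraph. The legs divide its boundary into *sides*. An *open* side runs from one leg to the next, and is a marked point in the language of [3]. A *closed* side is a puncture. The Teichmüller space $T(S)$ consists of the hyperbolic metrics in which each side is a geodesic and each leg is an ideal *spike*. Its dimension is $d=6g-6+3h+n$.

The universal cover of $S$ is a convex region in the upper half-plane. Each lifted side $a$ cuts off an interval $I_a$ of the circle at infinity, which we orient in the increasing direction. These intervals are disjoint, and their complement has measure zero. Two lifted sides are *adjacent* if they meet at a spike.

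A *curve* is a pair of distinct, non-adjacent lifted sides, up to deck transformations. If $I_a=(z_1,z_2)$ and $I_b=(z_3,z_4)$, then

$$
u_C=\frac{z_{23}z_{14}}{z_{13}z_{24}},\qquad t_C\equiv-\log u_C=\int_{I_a}\int_{I_b}\frac{dz\,dw}{(z-w)^2}.\tag{2.1}
$$

Equivalently, $u_C=\tanh^2(\lambda/2)$, where $\lambda$ is the distance from $a$ to $b$. Conventions at punctures are left implicit in [3], and we take (2.1) as the definition there too. Closed curves are not included.

Two curves *cross* if they have lifts whose four sides are distinct and interleaved. A curve is *simple* if it does not cross itself. The integral (2.1) over the two gaps between $I_a$ and $I_b$ equals $-\log(1-u_C)$, and so

$$
u_C+u_D\geq 1\qquad\text{if } C \text{ and } D \text{ cross}.\tag{2.2}
$$

Thus the curves with $u_C<1/2$ are simple and disjoint, and there are at most $d$ of them.

We can also sum (2.1) over the curves that end on a given side $a$, counting both ends. Call the result $L_a\ge0$, so that

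$$
\sum_C t_C=\tfrac12\sum_a L_a .\tag{2.3}
$$

For a closed side, $L_a$ is its length $\ell_a$, by Basmajian's identity [16]. For an open side, choose a coordinate in which $I_a=(-\infty,0)$ and its neighbors have intervals $(0,\kappa)$ and $(1,\infty)$. Then $L_a=-\log\kappa$. This is the length of $a$ between the horocycles of length one at its two ends.

Finally, straighten each simple curve $C=\{a,b\}$ to the geodesic $\tilde C$ that joins the terminal points of $I_a$ and $I_b$. A maximal set of disjoint simple curves then gives an ideal triangulation, which spirals onto the closed sides. With one end of an edge at infinity, its shear coordinate $y$ is the width of the triangle on its right divided by the width of the triangle on its left. The $y$'s are coordinates on $T(S)$, constrained only by $\prod y=e^{-\ell_a}<1$ around each closed side. The measure $\omega=\prod d\log y$ does not depend on the triangulation [17].

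## 3 Stringy Surface Functions

The MCG fixes every spike and every side, and $M(S)=T(S)/\mathrm{MCG}$ is integrated over as an orbifold. In (1.1) we take $\alpha'>0$, and let $X$ be any bounded, MCG-invariant, complex function on the set of curves. Setting $X_C=0$ on self-intersecting curves gives the version with simple curves only. For a disconnected surface we multiply over components. The triangle has $\mathcal G=1$.

The first example is the square, which gives the Veneziano amplitude

$$
\mathcal G_4=\alpha'B(\alpha'X_{13},\alpha'X_{24})=\frac1{X_{13}}+\frac1{X_{24}}+\mathcal L_4,\qquad 
\mathcal L_4=-\alpha'^2\zeta_2\,(X_{13}+X_{24})+\cdots,\tag{3.1}
$$

with $\zeta_2=\pi^2/6$.

Next take the annulus with one leg on each boundary. Give its simple curves the variable $X$, and the other curves zero. If $\ell$ and $\tau$ are the length and twist of the core geodesic, then $\omega=d\ell\,d\tau$ with $0\le\tau<\ell$. The sum of $t_C$ over simple curves is the integral (2.1) over $(1,e^\ell)\times(-\infty,0)$, which is $\ell$. So

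$$
\mathcal G_{\rm ann}=\alpha'^2\int_0^\infty \ell\,d\ell\;e^{-\alpha'X\ell}=x^2 .\tag{3.2}
$$

Cutting the annulus gives a square, and $\partial_x\mathcal G_{\rm ann}=2x$ is *not* equal to $\mathcal G_4(X,X)$. So (1.2) fails if it is read literally. But consider

$$
x^2+x\,\mathcal L_4(Y,Y)+\mathcal L_{\rm ann}(Y),\qquad \mathcal L_{\rm ann}(Y)=-\frac{\mathcal L_4(Y,Y)}{Y}=2\alpha'^2\zeta_2+\cdots .\tag{3.3}
$$

This equals (3.2) at $Y=1/x$, and its $x$-derivative is the square. Moreover, the new boundary term has no pole at $Y=0$. We now show that the same thing happens on every surface.

## 4 Cut Equation

A *cut system* $J$ is a set of distinct, disjoint simple curves, possibly empty. There are finitely many MCG orbits $[J]$. The curves of the cut surface $S\setminus J$ are the curves of $S$ that neither belong to $J$ nor cross it, and they keep their variables.

Let $\mathrm{Aut}\,J$ be the finite group by which the stabilizer of $J$ permutes and reverses its curves. The kernel of this action is the MCG of $S\setminus J$. We write symmetry factors explicitly. They include the elliptic involution, so the punctured torus has $G=x^3/6$, where [3] has $x^3/3$.

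Define

$$
\mathcal L_S(X)=\sum_{[J]}\frac{(-1)^{|J|}}{|\mathrm{Aut}\,J|}\,\frac{\mathcal G_{S\setminus J}(X)}{\prod_{C\in J}X_C},\qquad
\widehat{\mathcal G}_S(x;Y)=\sum_{[J]}\frac{\prod_{C\in J}x_C}{|\mathrm{Aut}\,J|}\;\mathcal L_{S\setminus J}(Y).\tag{4.1}
$$

Both are multiplicative over components. For each orbit $[C]$ of simple curves, let $m_C$ be the largest number of its members in one cut system.

**Theorem.** *For every surface $S$ the following hold.*

*(i) The integral (1.1) converges absolutely if $\mathrm{Re}\,X_C>0$ for all simple $C$. The function $\mathcal G_S\prod_{[C]}\Gamma(\alpha'X_C)^{-m_C}$ extends to an entire function of $X$.*

*(ii) The function $\mathcal L_S\prod_{[C]}\Gamma(1+\alpha'X_C)^{-m_C}$ is entire. In particular, $\mathcal L_S$ is holomorphic when $\mathrm{Re}\,\alpha'X_C>-1$ for all simple $C$.*

*(iii) The polynomials $\widehat{\mathcal G}_S$ in $x$ solve the cut equation*

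$$
\partial_{x_C}\widehat{\mathcal G}_S=\frac{\widehat{\mathcal G}_{S\setminus C}}{|\mathrm{Aut}\,C|},\qquad 
\widehat{\mathcal G}_S(0;Y)=\mathcal L_S(Y),\qquad 
\widehat{\mathcal G}_S(1/X;X)=\mathcal G_S(X).\tag{4.2}
$$

Part (iii) is combinatorial, and it is part (ii) that gives it content. The domain in (ii) cannot be enlarged, as (3.1) shows.

The dependence on α′ is $\mathcal L_S(\alpha';Y)=\alpha'^d\mathcal L_S(1;\alpha'Y)$, so (ii) has three immediate consequences:

- The α′ expansion of $\mathcal G_S$ converges when $\alpha'|X_C|<1$ for all simple $C$.
- Since $\mathcal L_S=O(\alpha'^d)$, only triangles survive at $\alpha'=0$. This proves $\mathcal G_S\to G_S$, and (4.2) reduces to (1.2).
- To order $\alpha'^k$, every $\mathcal G_S$ is built from the vertices of the finitely many connected surfaces with $d\le k$.

From now on we set $\alpha'=1$ unless it is displayed.

### 4.1 Symmetry factors

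We first prove (iii). Order and orient the $k$ curves of a cut system. One orbit $[J]$ gives $2^kk!/|\mathrm{Aut}\,J|$ orbits of such lists. The stabilizer of an initial part of a list is the MCG of the surface cut along that part. Hence a sum over pairs $J'\subset J$, weighted by $1/|\mathrm{Aut}\,J|$, can be done in two steps. We sum over $[J']$ in $S$, and then over $[J\setminus J']$ in $S\setminus J'$, each with its own symmetry factor.

Taking $J'$ to be a single curve gives the first equation in (4.2). The second holds by definition. For the third, substitute $\mathcal L$ into $\widehat{\mathcal G}(1/X;X)$. The term $\mathcal G_{S\setminus J}$ appears with the factor $\sum_{J'\subset J}(-1)^{|J\setminus J'|}$, which vanishes unless $J$ is empty. The same inversion shows that the $\mathcal L_S$ are the only boundary terms that reproduce $\mathcal G$ and depend just on the curves of their own surface.

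### 4.2 Cutting and gluing

Fix a cut system $J$. Topologically, cutting along $J$ divides the sides of $S$ into segments, and each $C\in J$ leaves two *paired* spikes $p,\bar p$. Geometrically, we cut along the geodesics $\tilde C$. The pieces define a point $\sigma\in T(S\setminus J)$, and we write $t_D^J$ for (2.1) evaluated there.

A side $e$ of a piece that starts at a paired spike is a copy of some $\tilde C$. Every other side is a side of $S$. In the universal cover, let $a(e)$ be the side of $S$ of which $e$ is topologically a segment. Then $I_{a(e)}\subset I_e$, with the same terminal point.

For each lifted spike $p$ of a piece, let $z_p$ be the Möbius coordinate in which $p=\infty$, the side ending at $p$ has interval $(1,\infty)$, and the side starting at $p$ has interval $(-\infty,0)$. Gluing along $\tilde C$ then reads

$$
z_p\,z_{\bar p}=-1/q_C,\qquad q_C>0 .\tag{4.3}
$$

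Complete $J$ to a triangulation. Then $y_C$ is $q_C$ times a function of $\sigma$, and the other $y$'s are coordinates for $\sigma$. So

$$
\omega_S=\omega_{S\setminus J}\prod_{C\in J}d\log q_C .\tag{4.4}
$$

The MCG of $S\setminus J$ acts on $\sigma$ and fixes the $q_C$.

To find the range of $q$, put the terminal point of a side $a$ of $S$ at infinity. The corners that meet there are vertical strips. They are separated by the segments $e$ of $a$ that start at paired spikes, and $a$ lies to their right. Suppose $e$ starts at $\bar p$. The next side has interval $(0,e^{-L_e})$ in $z_{\bar p}$, so in $z_p$ the strips on either side of $e$ are $(-1/v_e,0)$ and $(0,1)$, where

$$
v_e=q_C\,e^{-L_e}\le q_C .\tag{4.5}
$$

For a closed side this gives $e^{-\ell_a}=\prod v_e$. So every $(\sigma,q)$ with all $q_C<1$ lies in $T(S)$. Also, the two sides of $C$ have intervals inside $(1,\infty)$ and $(-1/q_C,0)$. Hence $t_C\le\log(1+1/q_C)$, or

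$$
q_C\le u_C/(1-u_C).\tag{4.6}
$$

The analysis rests on two estimates. Define the remainders

$$
r_D=\begin{cases}t_D+\log q_D & D\in J,\\ t_D-t_D^J & D \text{ a curve of } S\setminus J,\\ t_D & D\text{ crosses } J.\end{cases}\tag{4.7}
$$

**Gluing estimate** (Appendix A). *For every $\sigma$, the $r_D$ extend holomorphically to the polydisc $|q_C|<1/8$, and*

$$
\sum_D|r_D|\le K\max_{C\in J}|q_C|\tag{4.8}
$$

*with $K$ independent of $\sigma$.*

**Thick part** (Appendix B). *For any surface and any $R$, the subset of moduli space where all $t_D\le R$ has finite volume, and $\sum_Dt_D$ is bounded on it.*

### 4.3 Locality of the boundary terms

We now prove (i) and (ii).

**Charts.** We trade the $q_C$ for $u_C=q_Ce^{-r_C}$. By (4.8) and Cauchy's inequalities, this map has derivative $1+O(q)$, uniformly in $\sigma$. It therefore has a holomorphic inverse on a polydisc $|u_C|<2\epsilon$, with $\epsilon<1/2$ independent of $\sigma$. Choose $\epsilon$ small, and the same for all cut systems of $S$ and of its cut surfaces.

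By (4.6), the region of $T(S)$ where $u_C<\epsilon$ for all $C\in J$ is exactly $T(S\setminus J)\times(0,\epsilon)^J$. There,

$$
\omega_S=j\;\omega_{S\setminus J}\prod_{C\in J}d\log u_C,\qquad j=\det\frac{\partial\log q_C}{\partial\log u_{C'}} .
$$

Since $\log q_C=\log u_C+r_C$, the function $j$ is holomorphic in $u$. It is bounded uniformly in $\sigma$, after shrinking $\epsilon$ if necessary.

**Faces.** Let $J'\subset J$. Cutting along $J'$ alone forgets the $q_C$ with $C\in J'$, and keeps $\sigma$ and the other $q$'s. The gluing parameters of $J'$ are the forgotten $q_C$, times factors that depend only on the point of $T(S\setminus J')$.

Send these $q_C$ to zero and apply (4.8) to $J'$. Then $t_D\to t_D^{J'}$ for the curves of $S\setminus J'$, and $t_D\to0$ for the curves that cross $J'$. So the face $u_{J'}=0$ of our chart is the chart of $(S\setminus J',\,J\setminus J')$. On this face the columns of the Jacobian labelled by $J'$ are those of the identity matrix. Hence $j$ also restricts to the Jacobian of the smaller chart.

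**Partition of unity.** Take a smooth function $0\le\chi\le1$, equal to $1$ on $[0,\epsilon/2]$ and supported in $[0,\epsilon)$. Then

$$
1=\sum_J\rho_J,\qquad \rho_J=\prod_{C\in J}\chi(u_C)\prod_{D\notin J}\big(1-\chi(u_D)\big),
$$

and by (2.2) only cut systems contribute. Insert this in (1.1) and unfold each orbit. We obtain

$$
\mathcal G_S=\sum_{[J]}\frac{\mathcal I_{S,J}}{|\mathrm{Aut}\,J|},\qquad 
\mathcal I_{S,J}=\int_{M(S\setminus J)}\omega\int_{[0,1]^J}\prod_{C\in J}\frac{du_C}{u_C}\,u_C^{X_C}\;\phi_{S,J},\tag{4.9}
$$

where $\phi_{S,J}=\rho_J\,j\,\exp\big(-\sum_{D\notin J}X_Dt_D\big)$, extended by zero outside the chart. This function has three properties.

(a) It vanishes unless $\sigma$ lies in a fixed thick part. Indeed, $\rho_J\neq0$ requires $u_D>\epsilon/2$ for $D\notin J$, and so $t_D^J\le\log(2/\epsilon)+K$.

(b) It is entire in $X$ and smooth on the closed cube. Each $u$-derivative is bounded, uniformly in $\sigma$ and for bounded $X$. To see this, write the sum in the exponent as $\sum X_Dt_D^J+\sum X_Dr_D$. The first sum is independent of $u$ and bounded on the thick part. The second sum, each $r_D$, and $j$ have uniformly bounded derivatives by Cauchy's inequalities. Finally, (2.2) shows that near any point at most $d$ of the factors $1-\chi(u_D)$ differ from $1$.

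(c) It restricts to $\phi_{S\setminus J',\,J\setminus J'}$ on the face $u_{J'}=0$. This follows from the description of the faces, together with $\chi(0)=1$ and $\chi(1)=0$.

The thick part has finite volume, so (a) and (b) prove convergence for $\mathrm{Re}\,X_C>0$. For smooth $f$, repeated integration by parts shows that $\Gamma(s)^{-1}\int_0^1u^{s-1}f\,du$ is entire. On any compact set of $s$, it is bounded in terms of finitely many derivatives of $f$. Applying this to each $u_C$ proves (i).

**Subtraction.** Let $R_C$ be the operation of setting $u_C=0$ in $\phi$. We claim that

$$
\mathcal L_S=\sum_{[J]}\frac1{|\mathrm{Aut}\,J|}\int_{M(S\setminus J)}\omega\int_{[0,1]^J}\prod_{C\in J}du_C\,u_C^{X_C}\;\prod_{C\in J}\frac{1-R_C}{u_C}\;\phi_{S,J}.\tag{4.10}
$$

For $\mathrm{Re}\,X_C>0$, expand the last product. By (c) and $\int_0^1u^{X-1}du=1/X$, the integral labelled by $J$ is

$$
\sum_{J'\subset J}\frac{(-1)^{|J'|}}{\prod_{C\in J'}X_C}\;\mathcal I_{S\setminus J',\,J\setminus J'} .
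$$

Now sum over $[J]$ in two steps, as in Section 4.1, and use (4.9) for $S\setminus J'$. The result is the definition (4.1), which proves the claim.

By Taylor's formula and (b), the function $\prod_C u_C^{-1}(1-R_C)\,\phi_{S,J}$ is again smooth, with uniformly bounded derivatives. So (4.10) converges for $\mathrm{Re}\,X_C>-1$. The same integration by parts, now with $s=1+X_C$, proves (ii). ∎

## 5 Surface Recursion

Equation (4.2) is integrated by the recursion of [3]. If all the $x_C$ are rescaled, it reads

$$
\widehat{\mathcal G}_S(x;Y)=\mathcal L_S(Y)+\int_0^1dt\sum_{[C]}\frac{x_C}{|\mathrm{Aut}\,C|}\,\widehat{\mathcal G}_{S\setminus C}(tx;Y).\tag{5.1}
$$

The new feature is that loop surfaces have nonzero boundary terms. Before computing the first of these, we describe a family of kinematics where (1.1) can be evaluated.

### 5.1 Additive kinematics and the matrix model

Give each side a number $\mu_a$ with $\mathrm{Re}\,\mu_a>0$. Set $X_C=\mu_a+\mu_b$ for every curve from $a$ to $b$, simple or not. The integrand is then $\exp(-\sum_a\mu_aL_a)$. When all the $\mu_a$ are equal, this is the α′-deformed matrix model of [3].

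A boundary component with spikes is cut off by a closed geodesic, its *neck*, and the annulus that it bounds is a *crown*. We use the neck formula of [11, 12, 14]. Up to a positive constant, $\omega$ is the product of:

- the Weil–Petersson measure of the surface with its crowns removed;
- $d\ell$ for each closed side;
- for each crown, its own shear measure and the measure $d\tau$ of its twist.

Triangulate a crown by edges that spiral onto its neck. Then $\prod y_i=e^{-\ell}$ and $e^{L_i}=(1+y_i)(1+1/y_{i+1})$. The integrand factorizes over the $y_i$, and integrating at fixed $\ell$ gives

$$
W(\ell)=\int_{\mathbb R}\frac{dk}{2\pi}\,e^{ik\ell}\prod_i\frac{\Gamma(\mu_i+ik)\Gamma(\mu_i-ik)}{\Gamma(\mu_i+\mu_{i+1})},\tag{5.2}
$$

which decays exponentially in $\ell$. For $2g-2+h>0$ it follows that

$$
\mathcal G_S=c_S\int_0^\infty\prod_{j=1}^h d\ell_j\;V_{g,h}(\ell)\prod_{\text{closed }a}e^{-\mu_a\ell_a}\prod_{\text{crowns }j}\ell_jW_j(\ell_j).\tag{5.3}
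$$

Here $V_{g,h}$ is Mirzakhani's volume polynomial [9], and the constant $c_S>0$ is fixed by the field theory limit. For $g=0$ and $h=2$, the integrand is instead $e^{-\mu\ell}W$ or $\ell W_1W_2$.

We claim no novelty for the right-hand side. It is Chekhov's volume when the open sides have $\mu=1/2$ [11, 14], and general weights are treated by Goncharov and Sun [13]. What (5.3) adds here is an interpretation of the deformed matrix model: it is computed by the volumes of Jackiw–Teitelboim gravity [18].

### 5.2 The first α′ correction

There are five connected surfaces with $d=1$ or $2$. Up to $O(\alpha'^3)$, their vertices are as follows.

| Surface | $\mathcal L_S/(\alpha'^2\zeta_2)$ |
|---|---|
| square | $-(Y_{13}+Y_{24})$ |
| punctured monogon | $-\sum_{k\ge2}\dfrac{2Y_k}{k(k^2-1)}$ |
| pentagon | $3$ |
| punctured bigon | $3$ |
| annulus, one leg on each boundary | $2$ |

Here $Y_k$ belongs to the curve that winds $k$ times around the puncture.

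The square and the annulus were found in Section 3. For the monogon, $\omega=d\ell$, the simple curve has $t=\ell$, and the other curves have

$$
u_k=\frac{(1-e^{-(k-1)\ell})(1-e^{-(k+1)\ell})}{(1-e^{-k\ell})^2}.
$$

Its entry follows from $-\int_0^\infty\log(1-e^{-k\ell})\,d\ell=\zeta_2/k$.

For $d=2$ we need only $\mathcal L_S(0)$. By part (ii), we may approach the origin in any convenient direction.

For the pentagon, take $X_{25}=X_{24}+X_{35}$, where the integral is $B(X_{13},X_{24})B(X_{14},X_{35})$. Its terms of degree zero exceed the five diagrams made of a triangle and a square by $3\zeta_2$.

For the bigon, give both open sides the weight $\mu$ and the puncture weight zero. The symmetry $y_i\to1/y_i$ gives

$$
\mathcal G=\tfrac12B(\mu,\mu)^2=2/\mu^2-4\zeta_2+\cdots .
$$

The two square diagrams contribute $-6\zeta_2$ and the two monogon diagrams contribute $-\zeta_2$. This leaves $3\zeta_2$.

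So on every surface, the first correction to $G_S$ is of order $\alpha'^2$. It is the sum over decompositions into triangles and exactly one piece from the table.

As a check, take the punctured torus. A system of one, two or three curves has $|\mathrm{Aut}\,J|=2,4,6$, and leaves an annulus, a square or two triangles. Therefore

$$
\mathcal G_{\rm torus}=\frac1{6X^3}+\alpha'^2\zeta_2\left(\frac12\cdot\frac2X-\frac14\cdot\frac{2X}{X^2}\right)+O(\alpha'^3)=\frac1{6X^3}+\frac{\alpha'^2\pi^2}{12X}+O(\alpha'^3).\tag{5.4}
$$

This is the ratio of terms that (5.3) gives for $V_{1,1}\propto\ell^2+4\pi^2$, with $X=2\mu$.

Likewise, $V_{0,3}=1$ requires the correction on the three-punctured sphere to vanish for additive kinematics. The squares, monogons and bigons contribute $-2$, $-1$ and $+3$ to the coefficient of each $\zeta_2/X_{ab}$, and these cancel.

### 5.3 The cut kernel

At an additive point there is also a closed equation for $\mathcal G_S$ itself, without the variables $Y$. Let $C$ be any simple curve, and let $e_1,e_2$ be the sides of $S\setminus C$ that start at its paired spikes. Let $\mathsf T_i$ be the operator that shifts $\mu_{e_i}$ by one, which inserts $e^{-L_{e_i}}$ in the integral. Then

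$$
\partial_{x_C}\mathcal G_S=\frac{\mathcal K_C(\mathsf T_1,\mathsf T_2)}{|\mathrm{Aut}\,C|}\,\mathcal G_{S\setminus C},\qquad 
\mathcal K_C=X_C^2\int_0^\infty\frac{dq}{q}\,q^{X_C}\,w\,\log\Big(1+\frac1{qZ}\Big).\tag{5.5}
$$

The functions $w$ and $Z$ depend on $v_i=q\mathsf T_i$ as in the table below, where $a'$ is the side that follows $a$. If $C$ joins two different sides, we multiply the entries for its two ends.

| Ends of $C$ | $w$ | $Z$ |
|---|---|---|
| one end on an open side $a$ | $(1+v_i)^{-\mu_a-\mu_{a'}}$ | $1$ |
| one end on a closed side | $\theta(1-v_i)$ | $(1-v_i)^{-1}$ |
| both on an open side $a$, with $e_1$ first | $(1+v_2+v_1v_2)^{-\mu_a-\mu_{a'}}$ | $1+v_1$ |
| both on one closed side | $\theta(1-v_1v_2)$ | $\dfrac{(1+v_1)(1+v_2)}{(1-v_1v_2)^2}$ |

The derivative in (5.5) varies only the orbit of $C$, so in general it points away from the additive locus. This distinguishes (5.5) from the volume recursions of [12, 15]. A function of the $\mathsf T_i$ means the corresponding insertion. Since $\mathcal G_{S\setminus C}$ is the Laplace transform of the distribution of $(L_{e_1},L_{e_2})$, it determines the right-hand side.

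To prove (5.5), differentiate (1.1) and unfold the orbit of $C$. This inserts $X_C^2t_C/|\mathrm{Aut}\,C|$ in an integral over $M(S\setminus C)$ and $q$, with measure (4.4). Now use the strips of (4.5) at the terminal point of a side $a$ that meets $C$.

If $a$ is closed, then $e^{-\ell_a}=\prod v_i$, and this product must be less than one.

If $a$ is open, give the leftmost strip width one. The rightmost strip has width $\prod v_i$, and the total width is $H=1+v_i$ or $H=1+v_2+v_1v_2$. The unit horocycle of a corner lies at a height equal to its width. So gluing lengthens $a$ by $\log(H/\prod v_i)$ relative to its first segment, and lengthens $a'$ by $\log H$.

In all cases, $e^{-\sum\mu L}$ is therefore its value on the cut surface times $q^{X_C}w$.

Finally, the sides of $C$ have intervals $(Z_1,\infty)$ in $z_p$ and $(Z_2,\infty)$ in $z_{\bar p}$. Here $Z_i$ is the total width from the strip of the paired spike up to the side, in units of that strip. By (4.3), $u_C/(1-u_C)=qZ_1Z_2$. Summing the widths gives the column $Z=Z_1Z_2$, and completes the proof.

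For the square, the cut pieces are triangles, so $\mathsf T_i=1$ and (5.5) is the derivative of (3.1). When α′ is restored and sent to zero at fixed $\mathsf T_i$, the region of small $q$ gives $\mathcal K_C\to1$.

## 6 Discussion and Outlook

We have shown that the stringy surface functions are the surface functions of an effective theory with one local vertex for each surface. Its propagators are the massless ones, and the string tower appears only through poles of the vertices. Loop-level vertices are needed already at order $\alpha'^2$.

For general kinematics, the recursion does not itself compute these vertices. They are given by the convergent integrals (4.10). We have found an equation that closes on $\mathcal G_S$ alone only at additive kinematics, and it would be interesting to extend (5.5) to the kinematics of planar momenta.

It is also natural to ask which numbers occur in the $\mathcal L_S$ beyond the first order, and to include closed curves. The latter requires control of pinching geodesics, where we have needed only the finiteness of the volume.

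## A The Gluing Estimate

Write $\delta=\max|q_C|<1/8$. We first bound the maps between spikes, then the curves that cross $J$, and then the remaining curves.

**Maps between spikes.** Fix a lifted spike $p$ of a piece. In the coordinate $z_p$, the sides $e$ that are not adjacent to $p$ have disjoint intervals in $[0,1]$, so $\sum_e|I_e|\le1$. For another spike $p'$ of the same lifted piece,

$$
z_p=\xi-\frac{\kappa}{z_{p'}-\eta},\qquad \xi,\eta\in[0,1],\quad\kappa>0 .
$$

If $\eta>0$, the side starting at $p'$ has length $\kappa/\eta\ge\kappa$ and lies in $[0,1]$. Only the spike just before $p$ has $\eta=0$. For that spike, the side ending at $p'$ has length $\kappa$ and lies in $[0,1]$. So each $\kappa\le1$, and

$$
\sum_{p'\neq p}\kappa\le2 .\tag{A.1}
$$

If $p'$ is paired, with parameter $q'$, then (4.3) gives $z_p=\psi(z_{\bar p'})$, where

$$
\psi(z)=\xi+\frac{\kappa q'z}{1+\eta q'z}.
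$$

On the disk $\mathbb D=\{|z|\le2\}$, and for complex $q'$,

$$
|\psi-\xi|\le\kappa/3,\qquad|\psi'|\le2\kappa\delta .\tag{A.2}
$$

So each $\psi$ is a contraction of $\mathbb D$ into itself. By (A.1), the Lipschitz constants sum to at most $4\delta<1/2$. None of these bounds depends on $\sigma$.

**Endpoints.** Let $e$ be non-adjacent to $p$. If $e$ does not start at a paired spike, then $I_{a(e)}=I_e$. If it starts at a paired spike $p'$, the terminal points still agree, and the initial point of $I_{a(e)}$ is $\psi(\zeta)$.

Here $\zeta=1$ if the preceding segment of $a(e)$ is its first. Otherwise $\zeta$ is given by the same rule, applied to that segment. For a closed side this is an infinite composition, which converges uniformly by (A.2). In every case, the endpoints of $I_{a(e)}$ are holomorphic in $q$, lie in $\mathbb D$, and differ by at most $\frac43|I_e|$.

**Crossing curves.** The lifted pieces form a tree, and the pieces that have a segment of a given lifted side form a path in it. A curve $D=\{a,b\}$ crosses $J$ exactly when the paths of $a$ and $b$ are disjoint. Let $P_0,\ldots,P_m$ be the bridge between them, with $m=m(D)\ge1$.

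Then $D$ is specified by the following data:

- the first curve of $J$ that it crosses, with an orientation;
- a side $e$ of $P_0$, not adjacent to the exit spike;
- an exit spike in each of $P_1,\ldots,P_{m-1}$;
- a side $e'$ of $P_m$, not adjacent to the entry spike.

In the two coordinates at the first crossing,

$$
t_D=\int_I\int_{I'}\frac{q\,dz\,dw}{(1+qzw)^2}.
$$

Here $I$ joins the endpoints of $I_{a(e)}$, and $I'$ joins the images of the endpoints of $I_{a(e')}$ under $m-1$ of the maps $\psi$. Both can be taken to be straight segments in $\mathbb D$, where $|1+qzw|\ge1/2$. So $t_D$ is holomorphic, and

$$
|t_D|\le4\delta\cdot\tfrac43|I_e|\cdot\tfrac43|I_{e'}|\prod_{i=1}^{m-1}2\kappa_i\delta .
$$

Summing over the data, the curves with $m$ crossings contribute at most $4|J|(4\delta)^m$. Hence

$$
\sum_{D\text{ crossing}}\big(m(D)+1\big)|t_D|\le K'\delta .\tag{A.3}
$$

**Other curves.** Take $q$ real. Up to measure zero, each $I_e$ is the union of $I_{a(e)}$ and the intervals of the other sides of $S$ beyond $e$. So for a curve $D=\{e,e'\}$ of a lifted piece $P$, the integral (2.1) gives

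$$
t_D^J=t_D+\sum t_{\{a,b\}} .\tag{A.4}
$$

The sum is over $I_a\subset I_e$ and $I_b\subset I_{e'}$, with $(a,b)\ne(a(e),a(e'))$.

Suppose $a\neq a(e)$. Then the path of $a$ lies beyond the initial spike of $e$. The path of $b$ does not pass through that spike, because $e$ and $e'$ are not adjacent. So $\{a,b\}$ crosses $J$, and $P$ lies on its bridge. The pair $\{a,b\}$ and the piece $P$ determine $e$ and $e'$. Therefore a crossing curve occurs at most $m+1$ times in all the sums (A.4) together.

For $C\in J$, decompose $(1,\infty)\times(-1/q_C,0)$ in the same way:

$$
\log(1+1/q_C)=t_C+\sum t_{\{a,b\}} .\tag{A.5}
$$

In each term, at least one of $a,b$ differs from the corresponding side of $C$, say $a$. Its path lies beyond the spike just before $p$, and the path of $b$ does not pass through that spike. So again the pair crosses $J$, and the piece containing $p$ lies on its bridge. That piece and the oriented pair determine $p$. A crossing curve therefore occurs at most $2(m+1)$ times in all the sums (A.5).

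The index sets in (A.4) and (A.5) do not depend on $q$, so these equations give the holomorphic extensions of the remaining $r_D$. Together with (A.3) and $|\log(1+q)|\le2|q|$, they prove (4.8). ∎

## B The Thick Part

Suppose that all $t_D\le R$. Since $u=\tanh^2(\lambda/2)$, non-adjacent lifted sides are then at distance at least $2\rho$, for some $\rho>0$ depending only on $R$. We may assume that $\sinh2\rho<1$.

On each open side, keep the segment between the unit horocycles, which has length $L_a$. Its points are at distance at least $\operatorname{arcsinh}1$ from the adjacent sides. So the collars of width $\rho$ over these segments, and over the closed sides, are embedded and disjoint. This gives

$$
\sinh\rho\,\sum_aL_a\le\mathrm{Area}(S).
$$

The area is fixed by Gauss–Bonnet, so (2.3) bounds $\sum_Dt_D$.

It follows that $e^{-\sum L_a}$ is bounded below on the thick part. Its volume is then at most a constant times the integral (5.3), or its analog for $g=0$ and $h=2$, at $\mu_a=1$. That integral is finite, and its derivation did not use the theorem.

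The remaining case is the disk. There each $y/(1+y)$ and each $1/(1+y)$ is a product of finitely many $u$'s, so the thick part is compact. ∎
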